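# Every Laman graph has at least $2^{n-3}$ real realisations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jackson and Owen conjectured that every minimally rigid graph with $n$ vertices has at least $2^{n-3}$ non-congruent complex realisations in the plane for generic edge lengths. We prove the conjecture in a stronger form: on an open set of edge lengths there are $2^{n-3}$ non-congruent *real* realisations. This holds in the Euclidean plane, on the sphere and in the hyperbolic plane. We also show that a general collinear realisation solves its distance equations with multiplicity exactly $2^{n-2}$, and we deduce a sharp lower bound for all rigid graphs.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. It is a *Laman graph* if $|E|=2n-3$ and every subgraph with $k\ge2$ vertices has at most $2k-3$ edges. A graph is generically rigid in the plane if and only if it has a spanning Laman subgraph [14, 15]. We call such graphs *rigid*.

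A *realisation* assigns to each vertex $i$ a point $p_i=(X_i,Y_i)$ of $\mathbb R^2$ or $\mathbb C^2$. It is *generic* if its coordinates are algebraically independent over $\mathbb Q$. Two realisations are *equivalent* if the values $(X_i-X_j)^2+(Y_i-Y_j)^2$ agree for all edges $ij$. They are *congruent* if these values agree for all pairs $i,j$.

For rigid $G$, let $c(G)$ be the number of congruence classes of complex realisations equivalent to a generic one. This number is finite and does not depend on the generic realisation [13]. Let $r(G)$ be the largest number of congruence classes of real realisations equivalent to a generic real one. Then $r(G)\le c(G)$, and the inequality can be strict [13]. The "Laman number" of [2] is $2c(G)$.

A graph built from a triangle by repeatedly adding vertices of degree two has $c(G)=2^{n-3}$. Jackson and Owen conjectured that this is the minimum.

> **Conjecture** ([13]; see also [9, 10]). Every Laman graph with $n\ge3$ vertices satisfies $c(G)\ge 2^{n-3}$.

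### Previous results

- Jackson and Owen [13] proved $r(G)\ge2^{n-3}$ for *planar* Laman graphs, using vertex splitting.
- Dewar, Nixon and Smith [5] extended that method to further graph operations and to higher dimensions. In particular, they proved the analogous bound for triangulated spheres in $\mathbb R^3$.
- The conjecture has been verified by computer for $n\le13$; see Grasegger [9].
- Clarke et al. [3] bound $c(G)$ from below in terms of special bases of the graphic matroid of $G$.
- Hendrickson's theorem [11] gives $r(G)\ge2$ for every Laman graph with $n\ge4$.

We know of no earlier exponential lower bound that is valid for all Laman graphs, even for $c(G)$. The natural induction fails because a Henneberg move of the second type can multiply $c(G)$ by less than $2$ [10, 13].

### New results

Our first theorem says that the vertices can be placed on a line so that, when every bar is lengthened by the same small amount, the framework buckles in at least $2^{n-3}$ ways. On the sphere and in the hyperbolic plane, "congruent" means related by an isometry.

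**Theorem 1.** *Let $G$ be a Laman graph with $n\ge3$ vertices, and let $\Pi$ be the Euclidean plane, the unit sphere or the hyperbolic plane. There are distinct numbers $x_i\in[0,2)$, $i\in V$, with the following property. For every sufficiently small $\tau>0$, the vector of edge lengths*
$$\ell_{ij}=|x_i-x_j|+\tau\qquad(ij\in E),$$
*and every vector sufficiently close to it, has at least $2^{n-3}$ pairwise non-congruent realisations in $\Pi$. Moreover,*
$$c(G)\ \ge\ r(G)\ \ge\ 2^{n-3}.$$

So the conjecture is true, and the minimum of both $c$ and $r$ over Laman graphs with $n$ vertices is exactly $2^{n-3}$.

The second theorem identifies the source of these realisations.

**Theorem 2.** *Let $G$ be a Laman graph with $n\ge3$ vertices, and let $\alpha\ne\beta$ be vertices. For all $x$ in a non-empty Zariski-open subset of $\mathbb C^V$, the system*
$$(x_i+z_i-x_j-z_j)^2+(y_i-y_j)^2=(x_i-x_j)^2\quad(ij\in E),\qquad z_\alpha=y_\alpha=y_\beta=0 \tag{1}$$
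*in the unknowns $z,y\in\mathbb C^V$ has an isolated solution at $z=y=0$, of multiplicity exactly $2^{n-2}$.*

The third theorem covers all rigid graphs. The *rigidity matroid* of $G$ is the matroid on $E$ in which a set is independent if every $k\ge2$ vertices span at most $2k-3$ of its edges.

**Theorem 3.** *Let $G$ be a rigid graph with at least three vertices. Suppose that its rigidity matroid has $m$ connected components, of which $q$ have more than one edge. Then*
$$c(G)\ \ge\ r(G)\ \ge\ 2^{\,q+(m-3)/2}.$$
*For every pair $(m,q)$ that occurs, some graph attains equality throughout.*

Laman graphs are the case $m=2n-3$, $q=0$.

### Method

The strategy parallels Goldner's count of tropical curves with cross-ratio constraints [8]. He degenerates the constraints until many solutions merge into one. He then computes the multiplicity of the merged solution by resolving its vertices into trivalent trees. Distance constraints on the complex sphere are cross-ratio constraints [7], so the two settings are related.

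We degenerate the edge lengths to those of a collinear framework, where many realisations merge. We then resolve the merged solution along a binary tree, by clustering the points on the line according to that tree. For a well-chosen tree the limiting equations are $\eta_1^2=\dots=\eta_{n-2}^2=1$. Henneberg induction is used only to find the tree, so we never compare the realisation numbers of two different graphs along a Henneberg move. No result from tropical geometry is needed.

Two other ideas have precedents. Jackson and Owen [13] bound $c(G)$ by specialising the lengths, using the fact that singular solutions, including collinear ones, have multiplicity at least two. Bernstein and Krone [1] use Henneberg induction to attach a *pair* of binary trees to a Laman graph. Our Lemma 4 is similar in spirit, but it concerns a single tree and a different linear system.

## 2. Adapted trees

A *binary tree on $V$* is a rooted tree with leaf set $V$ in which every internal node has two children, labelled $+$ and $-$. Let $I$ be its set of $n-1$ internal nodes and let $\rho\in I$ be the root.

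For distinct $i,j\in V$, let $i\wedge j\in I$ be their last common ancestor. Put $\sigma_{ij}=1$ if the path from $i\wedge j$ to $i$ passes through the $+$ child of $i\wedge j$, and $\sigma_{ij}=-1$ otherwise. Thus $\sigma_{ji}=-\sigma_{ij}$.

Introduce variables $z_i$ for $i\in V$ and $s_N$ for $N\in I$, and define linear forms
$$\delta_{ij}=z_i-z_j+\sigma_{ij}\,s_{i\wedge j}.$$
They satisfy $\delta_{ji}=-\delta_{ij}$. We call the tree *adapted to $G$* if the forms $\delta_{ij}$, one for each edge of $G$, are linearly independent over $\mathbb R$.

**Lemma 4.** *Every Laman graph has an adapted binary tree.*

*Proof.* We use induction on $n$. The case $n=2$ is clear. For $n\ge3$ we use the standard Henneberg reduction [14]: $G$ has a vertex $v$ such that one of the following holds.

1. The vertex $v$ has exactly two neighbours, named $1,2$, and $G'=G-v$ is a Laman graph.
2. The vertex $v$ has exactly three neighbours, which can be named $1,2,3$ so that $12\notin E$ and $G'=G-v+12$ is a Laman graph.

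Let $T'$ be a tree adapted to $G'$. For a neighbour $u$ of $v$, form $T_u$ from $T'$ by replacing the leaf $u$ with a new internal node $\nu$ whose children are $u$ and $v$, labelled in either order. For $i,j\ne v$, the form $\delta_{ij}$ is the same in $T_u$ as in $T'$. The new forms are
$$\delta_{vu}=z_v-z_u\pm s_\nu,\qquad \delta_{vj}=(z_v-z_u)+\delta_{uj}\quad(j\ne u,v). \tag{2}$$
The second formula holds because $v\wedge j=u\wedge j$ and $\sigma_{vj}=\sigma_{uj}$.

Consider a linear relation among the forms that $T_u$ assigns to the edges of $G$. Only $\delta_{vu}$ involves $s_\nu$, so its coefficient is zero.

*Case 1.* Take $u=1$. Among the remaining forms only $\delta_{v2}$ involves $z_v$, so its coefficient is zero too. The other forms are independent by induction. Hence $T_1$ is adapted.

*Case 2.* Let $W$ be the span of the forms of the edges of $G-v$. Since $T'$ is adapted to $G'$, these forms are independent and $\delta_{12}\notin W$.

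Write $\{u,j,k\}=\{1,2,3\}$. The coefficient of $z_v$ in the relation shows that $\delta_{vj}$ and $\delta_{vk}$ have opposite coefficients. By (2), $\delta_{vj}-\delta_{vk}=\delta_{uj}-\delta_{uk}$. So $T_u$ is adapted provided that $\delta_{uj}-\delta_{uk}\notin W$.

Skew-symmetry gives
$$(\delta_{12}-\delta_{13})-(\delta_{21}-\delta_{23})-(\delta_{31}-\delta_{32})=2\delta_{12}\notin W.$$
Hence one of the three brackets lies outside $W$, and one of $T_1,T_2,T_3$ is adapted. ∎

The trees $T_1,T_2,T_3$ induce the three trivalent trees on $\{v,1,2,3\}$. These are the three resolutions of a four-valent vertex that also drive the multiplicity computation in [8].

Now fix a Laman graph $G$ with $n\ge3$ and an adapted tree. For $N\in I$, let $\chi_N\in\{0,1\}^V$ be the indicator vector of the leaves at or below the $+$ child of $N$. For distinct $i,j$ with $N=i\wedge j$, we have
$$\sigma_{ij}\big(\chi_N(i)-\chi_N(j)\big)=1,\qquad \chi_M(i)=\chi_M(j)\ \text{ unless $M=N$ or $M$ is below $N$}. \tag{3}$$

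The vectors $\chi_N$ are linearly independent. Indeed, given a non-trivial relation, choose a deepest node $N$ with non-zero coefficient and leaves $i,j$ with $i\wedge j=N$. Subtracting coordinates $i$ and $j$ of the relation contradicts (3).

Let $\alpha$ be the leaf reached from the root by always taking the $-$ child. Let $\beta$ be the leaf reached by taking the $+$ child once and then always the $-$ child. Then
$$\chi_N(\alpha)=0\ \text{ for all }N,\qquad \chi_\rho(\beta)=1,\qquad\chi_N(\beta)=0\ \text{ for }N\ne\rho. \tag{4}$$

Define a linear map $A:\mathbb R^V\times\mathbb R^I\to\mathbb R^E$ and a subspace $U$ of dimension $2n-3$ by
$$A(z,s)_{ij}=\sigma_{ij}\delta_{ij}=\sigma_{ij}(z_i-z_j)+s_{i\wedge j},\qquad U=\{(z,s): z_\alpha=0,\ s_\rho=0\}.$$
The formula for $A$ is symmetric in $i$ and $j$. We write $\mathbf 1$ for an all-ones vector.

**Lemma 5.** *The restriction $A:U\to\mathbb R^E$ is an isomorphism. The solution of $A(z,s)=\mathbf 1$ in $U$ is given by $z=\chi_\rho$ and $s_N=1$ for all $N\ne\rho$.*

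*Proof.* Since the tree is adapted, $A$ is surjective on $\mathbb R^V\times\mathbb R^I$. Its kernel therefore has dimension $(2n-1)-(2n-3)=2$.

By (3), $\sigma_{ij}(\chi_\rho(i)-\chi_\rho(j))$ equals $1$ if $i\wedge j=\rho$ and $0$ otherwise. So the kernel is spanned by $(\mathbf 1,0)$ and $(\chi_\rho,-e_\rho)$, where $e_\rho\in\mathbb R^I$ is the unit vector at $\rho$. This span meets $U$ only in $0$, which proves the first claim. The same formula verifies the stated solution. ∎

## 3. Proof of Theorem 1

Call a solution of a square system of equations *regular* if the Jacobian is invertible there. We use the implicit function theorem twice, in the following form. Suppose that a square system depends smoothly on a parameter and has $K$ distinct regular solutions at parameter $0$. Then it has $K$ distinct regular solutions at every sufficiently small parameter, and they converge to the given ones as the parameter tends to $0$.

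### Step 1. Distances near a line

In the Euclidean plane use Cartesian coordinates $(X,Y)$. On the sphere and in the hyperboloid model, let $(X,Y)$ denote the point
$$(\cos Y\cos X,\ \cos Y\sin X,\ \sin Y),\qquad\text{respectively}\qquad(\cosh Y\cosh X,\ \cosh Y\sinh X,\ \sinh Y).$$
In each case this is a chart on $|X|<\pi$, $|Y|<\pi/2$. The axis $Y=0$ is a geodesic with arc length $X$. In the three geometries, the distance $d$ between $(X,Y)$ and $(X',Y')$ is given by
$$\begin{aligned}
d^2&=(X-X')^2+(Y-Y')^2,\\
\cos d&=\cos Y\cos Y'\cos(X-X')+\sin Y\sin Y',\\
\cosh d&=\cosh Y\cosh Y'\cosh(X-X')-\sinh Y\sinh Y'.
\end{aligned}$$

Let $(S(D),C(D))$ be $(D,1)$, $(\sin D,\cos D)$ or $(\sinh D,\cosh D)$, respectively. Put $D=|X-X'|$. Near any point with $Y=Y'=0$ and $0<D<\pi$, the distance is real analytic, and it is unchanged by $(Y,Y')\mapsto(-Y,-Y')$. Expanding the formulas above gives
$$d=D+\frac{(Y-Y')^2+(C(D)-1)(Y^2+Y'^2)}{2S(D)}+O\big((|Y|+|Y'|)^4\big). \tag{5}$$

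### Step 2. Degenerating along the tree

Let $h(N)$ be the number of edges on the path from $\rho$ to $N$. We now write points of $U$ as $(z,\eta)$, so that $z_\alpha=0$ and $\eta_\rho=0$. For a parameter $t$, put
$$x(t)=\sum_{N\in I}t^{2h(N)}\chi_N,\qquad y(t,\eta)=\sum_{N\in I}t^{h(N)}\eta_N\,\chi_N .$$

Let $i\ne j$ and $N=i\wedge j$. By (3) there are polynomials $a_{ij}(t)$ and $b_{ij}(t,\eta)$, the latter linear in $\eta$, such that
$$D_{ij}:=\sigma_{ij}(x_i-x_j)=t^{2h(N)}(1+t\,a_{ij}),\qquad \sigma_{ij}(y_i-y_j)=t^{h(N)}(\eta_N+t\,b_{ij}). \tag{6}$$
For small $t>0$, the $x_i$ are therefore distinct numbers in $[0,2)$, and $D_{ij}=|x_i-x_j|$.

For such $t$, define $\Phi_t:U\to\mathbb R^E$ by
$$\Phi_t(z,\eta)_{ij}=\sigma_{ij}(z_i-z_j)+\frac{(y_i-y_j)^2+(C(D_{ij})-1)(y_i^2+y_j^2)}{S(D_{ij})}. \tag{7}$$
By (6), the fraction in (7) equals
$$\frac{(\eta_N+t\,b_{ij})^2}{1+t\,a_{ij}}\cdot\frac{D_{ij}}{S(D_{ij})}\;+\;\frac{C(D_{ij})-1}{S(D_{ij})}\,(y_i^2+y_j^2). \tag{8}$$
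The functions $D/S(D)$ and $(C(D)-1)/S(D)$ extend analytically to $(-\pi,\pi)$, and the first equals $1$ at $D=0$. So $\Phi_t(z,\eta)$ extends analytically across $t=0$, jointly in $(t,z,\eta)$.

We evaluate (8) at $t=0$. The second term vanishes, because $y(0,\eta)=\eta_\rho\chi_\rho=0$. If $N\ne\rho$, then $D_{ij}=0$ at $t=0$, and the first term is $\eta_N^2$. If $N=\rho$, the first term is $0=\eta_\rho^2$. Thus, in all three geometries,
$$\Phi_0(z,\eta)=A\big(z,(\eta_N^2)_{N\in I}\big). \tag{9}$$

By Lemma 5, the solutions of $\Phi_0=\mathbf 1$ are
$$z=\chi_\rho,\qquad \eta_N=\pm1\quad(N\ne\rho).$$
There are $2^{n-2}$ of them. At each one, the Jacobian is $A|_U$ composed with a diagonal matrix whose entries are $1$ and $\pm2$. So all of them are regular.

We can therefore fix a small $t>0$ for which $\Phi_t=\mathbf 1$ has $2^{n-2}$ distinct regular real solutions. The numbers in Theorem 1 are $x_i=x_i(t)$.

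### Step 3. Leaving the line

For $\varepsilon\in\mathbb R$ and $(z,\eta)\in U$, place vertex $i$ at
$$p_i=\big(x_i+\tfrac12\varepsilon^2z_i,\ \ \varepsilon\,y_i(t,\eta)\big). \tag{10}$$
Since $0<D_{ij}<2<\pi$, the distance $d(p_i,p_j)$ is analytic in $(\varepsilon,z,\eta)$ near $\{0\}\times U$. By (5) and (7),
$$d(p_i,p_j)=D_{ij}+\tfrac12\varepsilon^2\,\Phi_t(z,\eta)_{ij}+O(\varepsilon^4).$$
Hence
$$\Psi_\varepsilon(z,\eta)_{ij}:=2\varepsilon^{-2}\big(d(p_i,p_j)-D_{ij}\big)$$
extends analytically across $\varepsilon=0$, with $\Psi_0=\Phi_t$.

For every small $\varepsilon>0$, the system $\Psi_\varepsilon=\mathbf 1$ therefore has $2^{n-2}$ distinct regular real solutions, and they stay bounded as $\varepsilon\to0$. With $\tau=\varepsilon^2/2$, this system says exactly that
$$d(p_i,p_j)=|x_i-x_j|+\tau=\ell_{ij}\qquad(ij\in E).$$

### Step 4. Counting congruence classes

Let $P$ be the space of coordinate vectors $(X_i,Y_i)_{i\in V}$ with $X_\alpha=Y_\alpha=Y_\beta=0$. It has dimension $2n-3$. Let $P^+\subset P$ be the open set on which $X_\beta>0$ and all points lie in the chart.

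By (4) and the independence of the $\chi_N$, formula (10) defines an affine isomorphism $U\to P$ for each $\varepsilon>0$. For small $\varepsilon$ it sends our solutions into $P^+$, because $x_\beta=1$ and all $x_i$ lie in $[0,2)$.

So $\ell$ has $2^{n-2}$ distinct preimages in $P^+$ under the edge-length map, and this map is a local diffeomorphism at each of them. Hence $\ell$ has an open neighbourhood $\Omega$ on which the edge-length map has $2^{n-2}$ smooth local inverses, with pairwise disjoint open images in $P^+$.

Two congruent elements of $P^+$ have the same $p_\alpha$. They also have the same $p_\beta$, since $X_\beta=d(p_\alpha,p_\beta)$. These two points are distinct and not antipodal, so an isometry fixing both is either the identity or the reflection in the axis. Each congruence class thus contains at most two elements of $P^+$.

It follows that every length vector in $\Omega$ has at least $2^{n-3}$ pairwise non-congruent realisations in $\Pi$. This is the first assertion of Theorem 1.

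### Step 5. Genericity

Let $\Pi=\mathbb R^2$. The non-generic realisations form a countable union of hypersurfaces in $(\mathbb R^2)^V$, so they have measure zero. The map
$$SE(2)\times P^+\to(\mathbb R^2)^V,\qquad (g,p)\mapsto g\circ p,$$
is a diffeomorphism onto an open set. By Fubini's theorem, almost every $p\in P^+$ is congruent to a generic realisation.

Diffeomorphisms preserve null sets. So for almost every length vector in $\Omega$, all $2^{n-2}$ realisations from Step 4 are congruent to generic ones. We have proved the following.

**Proposition 6.** *Every Laman graph with $n\ge3$ vertices has $2^{n-3}$ generic realisations in $\mathbb R^2$ that are pairwise equivalent and pairwise non-congruent.*

In particular $c(G)\ge r(G)\ge2^{n-3}$, which completes the proof of Theorem 1. ∎

**Example.** Let $G$ be the non-planar graph $K_{3,3}$, with parts $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$. Listing the $+$ child first, take the tree with internal nodes
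$$N_k=(a_k,b_k)\quad(k=1,2,3),\qquad M=(N_1,N_2),\qquad\rho=(M,N_3).$$
The variable $s_{N_k}$ occurs only in the form of the edge $a_kb_k$. The other six edges form a cycle, so the only possible relation is a multiple of the sum around that cycle. This sum is
$$\delta_{a_1b_2}+\delta_{b_2a_3}+\delta_{a_3b_1}+\delta_{b_1a_2}+\delta_{a_2b_3}+\delta_{b_3a_1}=2s_M\neq0.$$
So the tree is adapted. The construction places $b_3,a_3,b_2,a_2,b_1,a_1$ at
$$0,\quad t^2,\quad 1,\quad 1+t^4,\quad 1+t^2,\quad 1+t^2+t^4 .$$
For small $t$, lengthening all nine bars by a sufficiently small $\tau$ gives eight non-congruent real realisations.

## 4. Proof of Theorem 2

The equation for the edge $ij$ in (1) is $L_x(z,y)_{ij}+(z_i-z_j)^2=0$, where
$$L_x(z,y)_{ij}=2(x_i-x_j)(z_i-z_j)+(y_i-y_j)^2 .$$
Call $x\in\mathbb C^V$ *good* if the only complex zero of $L_x$ with $z_\alpha=y_\alpha=y_\beta=0$ is $z=y=0$.

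**If $x$ has distinct coordinates, goodness does not depend on $\alpha,\beta$.** For all $\lambda,\mu,\kappa\in\mathbb C$, the map $L_x$ is invariant under
$$(z,y)\mapsto\big(z-\lambda y-\tfrac12\lambda^2x+\kappa\mathbf 1,\ \ y+\lambda x+\mu\mathbf 1\big).$$
Such a substitution can always achieve $z_\alpha=y_\alpha=y_\beta=0$. Also, a zero with $y=0$ has constant $z$, because $G$ is connected. So $x$ is good if and only if every zero of $L_x$ has $y\in\operatorname{span}(\mathbf 1,x)$. This condition does not involve $\alpha,\beta$.

**Good points exist.** Choose an adapted tree. We show that $x(t)$ is good for small $t>0$. By the previous paragraph we may take $\alpha,\beta$ as in Section 2.

In the Euclidean case, (7) gives
$$L_{x(t)}\big(\tfrac12z,\ y(t,\eta)\big)_{ij}=D_{ij}\,\Phi_t(z,\eta)_{ij}. \tag{11}$$
Here $\Phi_t$ is polynomial in $(z,\eta)$, with coefficients that are continuous at $t=0$. We regard it as a map on $U\otimes\mathbb C$.

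By (9) and Lemma 5, $\Phi_0$ vanishes only at the origin. By compactness, $\Phi_t$ has no zero on the unit sphere of $U\otimes\mathbb C$ for small $t>0$. Since $\Phi_t(\lambda^2z,\lambda\eta)=\lambda^2\Phi_t(z,\eta)$, it then vanishes only at the origin.

The map $\eta\mapsto y(t,\eta)$ is an isomorphism from $\{\eta:\eta_\rho=0\}$ onto $\{y:y_\alpha=y_\beta=0\}$. So (11) shows that $x(t)$ is good.

**Goodness is Zariski-open.** Substitute $z_i=w_i^2$ for the $n-1$ vertices $i\ne\alpha$. The components of $L_x$ become $2n-3$ homogeneous quadrics in the $2n-3$ variables $(w,y)$. The point $x$ is good exactly when their resultant is non-zero, and this resultant is a polynomial in $x$.

**The multiplicity at a good point.** After the same substitution, each equation of (1) is one of these quadrics plus a quartic form. We use the following standard fact (see [6, §12.4]). If the lowest-degree forms of $k$ power series in $k$ variables have no common zero except the origin, then the origin is an isolated solution, and its multiplicity is the product of the degrees of those forms.

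Thus the substituted system has multiplicity $2^{2n-3}$ at the origin. The ring $\mathbb C[[w,y]]$ is free of rank $2^{n-1}$ over $\mathbb C[[z,y]]$. Hence the local algebra of (1) at the origin has dimension
$$2^{2n-3}/2^{n-1}=2^{n-2}.\qquad∎$$

## 5. Proof of Theorem 3

The idea of replacing rigid pieces of $G$ by Laman graphs is also used in [4], for complex counts.

Let $G_1,\dots,G_m$ be the subgraphs formed by the connected components of the rigidity matroid, and let $n_i=|V(G_i)|$. Each $G_i$ is rigid, and it is either a single edge or has at least four vertices [12, §3]. Rank is additive over the components of a matroid, so
$$\sum_{i=1}^m(2n_i-3)=2n-3 . \tag{12}$$

Define a Laman graph $H_i$ on $V(G_i)$ by joining two chosen vertices to each other and to all the other vertices. Let $H=H_1\cup\dots\cup H_m$.

Work in the rigidity matroid of the complete graph on $V$. There $E(H_i)$ spans every pair in $V(G_i)$, so $E(H)$ spans $E(G)$ and has rank $2n-3$. By (12), $H$ has at most $2n-3$ edges. Hence $H$ is a Laman graph on $V$.

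Take the $2^{n-3}$ generic realisations of $H$ given by Proposition 6, and restrict them to $V(G_i)$. If $n_i=2$, all the restrictions are congruent. If $n_i\ge4$, they fall into at most $2^{n_i-3}$ congruence classes. Indeed, once the two chosen vertices are placed, each of the other $n_i-2$ vertices has two possible positions, and reflection identifies the resulting configurations in pairs.

By (12),
$$\sum_{i:\,n_i\ge4}(n_i-3)=\sum_{i=1}^m(n_i-2)-q=\frac{2n-3-m}{2}-q .$$
By the pigeonhole principle, at least
$$2^{\,n-3-(2n-3-m)/2+q}=2^{\,q+(m-3)/2}$$
of our realisations have mutually congruent restrictions to every $V(G_i)$. They are equivalent as realisations of $G$, generic, and pairwise non-congruent. This proves the bound.

For sharpness, note that $m$ is odd by (12). If $m=1$, then $q=1$, and $K_4$ attains the bound because $c(K_4)=1$.

Now let $m\ge3$ and $0\le q\le m$. Start with a graph with $m$ edges built from a triangle by adding vertices of degree two. It has $c=2^{(m-3)/2}$. Extend $q$ of its edges to copies of $K_4$, using two new vertices for each. The resulting graph is rigid, of rank $m+4q$.

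This rank is the sum of the ranks of the $q$ copies of $K_4$ and of the $m-q$ remaining edges. Since $K_4$ is a circuit, these pieces are the components of the matroid. Each copy of $K_4$ can be placed in exactly two ways once its base edge is placed. Hence $c=2^{q+(m-3)/2}$, and equality holds throughout. ∎

## 6. Two consequences

**Corollary 7.** *If a Laman graph with $n\geq 3$ vertices has $c(G)=2^{n-3}$, then $r(G)=c(G)$. That is, for suitable generic edge lengths, every complex realisation is congruent to a real one.*

This is immediate from Theorem 1. According to the computations in [9], it applies to $25{,}551{,}013$ of the $44{,}176{,}717$ Laman graphs with $12$ vertices.

**Corollary 8.** *If a Laman graph $G$ with $n$ vertices contains a Laman subgraph $H$ with $k\ge3$ vertices, then $c(G)\ge2^{n-k}\,c(H)$.*

*Proof.* Replace $H$ by a Laman graph $H'$ on the same vertices with $c(H')=2^{k-3}$. As in Section 5, the resulting graph $G'$ is a Laman graph.

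We use a lemma from [4, §3]. It concerns a Laman graph $G$ whose edges are partitioned into Laman subgraphs $G_i$, any two of which share at most one vertex. It states that $c(G)/\prod_i c(G_i)$ is the degree of the map that restricts a congruence class of complex realisations to the sets $V(G_i)$. This degree depends only on those vertex sets.

Apply this to the partition of $G$ into $H$ and single edges, and to the corresponding partition of $G'$. Together with Theorem 1, it gives
$$\frac{c(G)}{c(H)}=\frac{c(G')}{c(H')}\ge\frac{2^{n-3}}{2^{k-3}}=2^{n-k}.\qquad∎$$
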